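\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{\bf Definition}
\newtheorem{eg}[thm]{\bf Example}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

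\title[Toric degenerations from the Pl\"ucker coordinate mirror]{Toric degenerations from all Laurent charts \\ of the Pl\"ucker coordinate mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kalashnikov showed that, in the rectangles cluster chart, her Pl\"ucker coordinate mirror $W_P$ of a type~A flag variety is the Laurent polynomial of the Gelfand--Cetlin toric degeneration. We show that every volume-preserving birational torus chart in which $W_P$ is a Laurent polynomial gives a $\mathbb{Q}$-Gorenstein toric degeneration of the flag variety. This covers the whole mutation class of the Batyrev--Ciocan-Fontanine--Kim--van Straten mirror, with arbitrary mutation factors. The proof rests on a deformation of the toric variety of a Laurent polynomial whose generic fiber is independent of the chart.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
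In this paper, we obtain toric degenerations of a type A flag variety from all the Laurent polynomial forms of its Pl\"ucker coordinate mirror. Let $X=\Fl(n;r_1,\dots,r_\rho)$ be the variety of flags of quotients of $\CC^n$, and let $d=\dim X$. Kalashnikov \cite{Kal} defined a rational function $W_P$ on $Y=\prod_{l=1}^\rho\Gr(r_{l-1},r_{l-1}-r_l)$, where $r_0=n$, depending on parameters $q\in(\CC^*)^\rho$. Her main theorem identifies $W_P$, in the rectangles cluster chart, with the Laurent polynomial $W_T$ of Batyrev--Ciocan-Fontanine--Kim--van Straten \cite{BCFKvS}.

If the Newton polytope of a Laurent polynomial $f$ has the origin in its interior, write $X_f$ for the toric variety of the fan over its faces. The variety $X_{W_T}$ is the Gelfand--Cetlin degeneration of $X$. So Kalashnikov's theorem gives one chart in which $W_P$ describes a degeneration of $X$. Our main result is that every chart in which $W_P$ is Laurent does so. Let $\Omega$ be the logarithmic volume form of the rectangles chart.

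\begin{thm}\label{thm:main}
Fix any $q\in(\CC^*)^\rho$. Let $\psi:(\CC^*)^d\dashrightarrow Y$ be a birational map such that $\psi^*\Omega$ is a constant multiple of $\bigwedge_i dz_i/z_i$ and $f=\psi^*W_P$ is a Laurent polynomial. Then the Newton polytope of $f$ has primitive vertices and contains the origin in its interior. There is a flat projective family over a smooth curve, with $\mathbb{Q}$-Gorenstein total space, in which one fiber is $X_f$ and all other fibers are isomorphic to $X$.
\end{thm}

The theorem applies to all cluster charts of $Y$, and to every Laurent polynomial that is mutation equivalent to $W_T$ in the sense of \cite{ACGK}. We do not assume that $\psi$ is a composition of mutations. The proof goes through a statement about arbitrary Laurent polynomials.

\begin{thm}\label{thm:general}
Let $f$ and $f'$ be Laurent polynomials related by a birational map of tori that preserves the logarithmic volume form up to a constant. Suppose that the origin is interior to the Newton polytope of $f$. Then the same holds for $f'$, and $X_f$ and $X_{f'}$ are the special fibers of two flat projective families over formal power series rings whose generic fibers become isomorphic over a common extension field.
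\end{thm}

\paragraph{\emph{Plan of the paper}} In \S\ref{sec:summary}, we recall $W_P$, discuss earlier work and outline the argument. In \S\ref{sec:charts}, we describe the divisors by which two torus charts can differ. In \S\ref{sec:construction}, we construct the families and prove Theorem \ref{thm:general}. In \S\ref{sec:comparison}, we compute the family attached to $W_T$ and prove Theorem \ref{thm:main}. We end with examples in \S\ref{sec:examples}.

\section{Summary and context}\label{sec:summary}
Put $r_{\rho+1}=0$ and $d_l=r_{l-1}-r_l$. The Pl\"ucker coordinates $p^l_\lambda$ on the $l^{th}$ factor of $Y$ are indexed by partitions inside the rectangle $r_l\times d_l$, and we normalize by $p^l_\varnothing=1$. After cancellations, the superpotential of \cite{Kal} is
\begin{multline*}
W_P=\sum_{l=1}^\rho\Bigg(\sum_{j=0}^{d_l-1}\frac{p^l_{(r_l\times j)+\square}}{p^l_{r_l\times j}}+\sum_{i=1}^{r_l-1}\frac{p^l_{(i\times d_l)+\square}}{p^l_{i\times d_l}}\\
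+q_l\sum_{i=d_{l+1}}^{r_l}\frac{p^l_{(i-1)\times(d_l-1)}\,p^{l+1}_{(i-d_{l+1})\times 1}}{p^l_{i\times d_l}}\Bigg).
\end{multline*}
For $\rho=1$ this is the Marsh--Rietsch superpotential \cite{MR}. Its relation to quantum cohomology is studied in \cite{CK}, and a different Pl\"ucker coordinate mirror is given in \cite{LRYZ}.

In the Fano classification program, a Fano variety should correspond to a mutation class of Laurent polynomials, and each member $f$ of the class should give a toric degeneration $X_f$; see \cite{CKPT}. Corti \cite{Corti} formulates conjectures of this kind in terms of torus charts. Theorem \ref{thm:main} proves this direction of the correspondence for type A flag varieties. We do not address the converse, that every $\mathbb{Q}$-Gorenstein toric degeneration comes from a chart.

The closest earlier results concern charts inside a fixed cluster variety. Rietsch--Williams \cite{RW} obtain a toric degeneration of the Grassmannian from each cluster chart of the Marsh--Rietsch mirror. Toric degenerations attached to seeds are constructed in \cite{GHKK,FO,BCMN}, and for partial flag varieties by Cho--Kim--Kim--Park \cite{CKKP}. Johnston \cite{Johnston} studies such degenerations using intrinsic mirror symmetry. A general mutation has an arbitrary polynomial as its factor, and its chart need not lie in the cluster variety.

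For a single general mutation, Ilten \cite{Ilten} showed that $X_f$ and $X_{f'}$ are two fibers of a pencil. This does not transfer a smoothing from $X_f$ to $X_{f'}$, because the deformation space of $X_f$ can be reducible. That happens already for $\Fl(3;2,1)$; see Example \ref{eg:fl3}. Filip \cite{Filip} studies the corresponding problem for affine Gorenstein toric varieties.

\paragraph{\emph{The deformation attached to a Laurent polynomial}}
We deform $X_f$ in any finite set of mutation directions at once. The deformed coordinate ring has a basis indexed by lattice points, and its structure constants count formal discs in the mirror. Such counts do not depend on the chart, which gives Theorem \ref{thm:general}. For $W_T$ and the cluster directions, the generic fiber is $X$. Since $X$ is rigid, this remains true when further directions are added.

The idea of a ring whose structure constants count curves on a log Calabi--Yau variety is due to Gross--Hacking--Keel \cite{GHK1}. It was carried out by Keel--Yu \cite{KY} for affine varieties containing a torus, and by Gross--Siebert \cite{GS} using logarithmic Gromov--Witten theory. A union of torus charts need not be affine, so we give a direct construction that uses neither theory. We multiply by letting two marked points collide, as in the fusion of Mirkovi\'c--Vilonen cycles \cite{MV,AK}.

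\section{Torus charts and mutations}\label{sec:charts}
Let $K$ be a function field of dimension $d$ over $\CC$ with a rational volume form $\Omega$. A \emph{chart} is a torus $T$ with function field $K$ whose logarithmic volume form is a constant multiple of $\Omega$. Write $N$ for its lattice of characters $z^\nu$, and $M$ for the dual lattice. The value of a cocharacter $v\in M$ at $t$ is written $t^v$. We also regard $v$ as the \emph{monomial valuation} of $K$ given by
\[v\Big(\sum a_\nu z^\nu\Big)=\min\{\langle\nu,v\rangle: a_\nu\neq0\}.\]
A \emph{divisor} $E$ is a prime divisor on a normal model of $K$, identified with its valuation $h\mapsto E(h)$. Let $\Div T$ be the set of prime divisors of $T$.

Let $w\in M$, not necessarily primitive, and let $F\in\CC[w^\perp\cap N]$ be irreducible. The functions $z^\nu F^{-\langle\nu,w\rangle}$ are the characters of a new chart, the \emph{mutation} of $T$ along $(w,F)$. Let $E_{w,F}$ be the divisor $\{F=0\}$ of this chart. It satisfies $E_{w,F}(z^\nu)=\langle\nu,w\rangle$. A Laurent polynomial is regular along $E_{w,F}$ if and only if its part of $w$-weight $-i$ is divisible by $F^i$ for all $i>0$. The mutations of \cite{ACGK} are compositions of these and of automorphisms of the torus.

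The next lemma is a standard discrepancy computation; compare \cite{GHK2,Corti}.

\begin{lem}\label{lem:divisors}
Let $E$ be a divisor, and define $w\in M$ by $\langle\nu,w\rangle=E(z^\nu)$. Then $\ord_E\Omega=-1$ if and only if $E$ is the monomial valuation $w$, and $\ord_E\Omega=0$ if and only if $E=E_{w,F}$ for some $F$.
\end{lem}
\begin{proof}
The ``if'' statements are clear. Suppose that $E$ has a center on a smooth variety, with regular parameters $h_1,\dots,h_c$ at the generic point of the center. Normal crossing pairs are log canonical, so the log discrepancy of $E$ is at least $\sum E(h_i)$.

If $w=0$, then $E$ has a center on $T$, of codimension at most $\ord_E\Omega+1$. So $\ord_E\Omega\geq0$, with equality only if $E\in\Div T$.

If $w\neq0$, choose coordinates on $T$ with $E(z_1)>0$ and $E(z_i)=0$ for $i>1$. Then $E$ has a center in $\{z_1=0\}\subset\CC\times(\CC^*)^{d-1}$. Take regular parameters $z_1,h_1,\dots,h_c$ there, with the $h_i$ independent of $z_1$. Since $\Omega$ has a simple pole along $z_1=0$, we get $\ord_E\Omega+1\geq\sum E(h_i)\geq c$. If $c=0$, then $E$ is monomial and $\ord_E\Omega=-1$. If $\ord_E\Omega=0$, then $c=1$, the center is $\{z_1=F=0\}$ with $F$ irreducible, and $E(F)=1$. Hence $E$ vanishes on the characters of the mutation along $(w,F)$. By the case $w=0$ it is a divisor of that chart, so $E=E_{w,F}$.
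\end{proof}

In particular, the set $M$ of monomial valuations does not depend on the chart, although its addition does.

\begin{mydef}
An \emph{atlas} is a set $\cE$ of divisors, along each of which $\Omega$ has order zero, such that $\cE=\Div T\sqcup S$ for a chart $T$ and a finite set $S$. Any such $T$ is a \emph{chart of $\cE$}. A function $h$ is \emph{regular on $\cE$} if $E(h)\geq0$ for all $E\in\cE$.
\end{mydef}

For any charts $T$ and $T'$, the set $\Div T\cup\Div T'$ is an atlas with both as charts. By Lemma \ref{lem:divisors}, each $E\in S$ has the form $E_{w_E,F_E}$ with $w_E\neq0$.

\section{Construction of the deformation}\label{sec:construction}
Throughout this section, $\cE=\Div T\sqcup S$ is an atlas.

\subsection{Construction}
Let $v_1,\dots,v_s\in M$, where $s\geq0$. Let $J$ be a finite set in which each $j$ is labeled by a divisor $E_j=E_{w_j,F_j}\in S$; labels may repeat. Let $\cA(s;J)$ be the space of triples
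\[a\in\CC^s,\qquad b\in\CC^J,\qquad g\in T\big(\CC[t]/Q_J\big),\qquad\text{where } Q_J=\prod_{j\in J}(t-b_j).\]
It is an open subset of an affine space of dimension $s+|J|+d|J|$. Consider
\begin{equation}\label{eq:z}
z(t)=g(t)\prod_{i=1}^s(t-a_i)^{v_i}\prod_{j\in J}(t-b_j)^{w_j}.
\end{equation}
The expression $F_j(z(t))$ does not involve the factor $(t-b_j)^{w_j}$. So where the points $a_i,b_j$ are all distinct, we can impose the equations
\begin{equation}\label{eq:incidence}
F_j(z(t))\big|_{t=b_j}=0\qquad(j\in J).
\end{equation}
Let $\cM(v_1,\dots,v_s;J)\subset\cA(s;J)$ be the closure of this locus. For distinct points, $g$ is just the tuple of values $g(b_j)\in T$, and \eqref{eq:incidence} puts each value on a translate of $\{F_j=0\}$. Thus $\cM$ is irreducible of dimension $s+d|J|$.

For $s\geq1$, let $Z\subset\cA(s;J)$ be the locus where all the points coincide. It is irreducible of dimension $1+d|J|$.

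\begin{mydef}
Let $\mu(v_1,v_2;J)$ be the multiplicity of $Z$ in the divisor of $a_1-a_2$ on $\cM(v_1,v_2;J)$. It is zero if $Z\not\subset\cM$. For $\beta\in\ZZ_{\geq0}^S$, take $J$ with $\beta_E$ elements labeled $E$, and set
\[c(v_1,v_2;\beta)=\frac{\mu(v_1,v_2;J)}{\prod_E\beta_E!},\qquad w(\beta)=\sum_{E\in S}\beta_Ew_E.\]
For symbols $\vt_v$ $(v\in M)$ and formal parameters $\tau_E$ $(E\in S)$, define
\begin{equation}\label{eq:product}
\vt_{v_1}\vt_{v_2}=\sum_\beta c(v_1,v_2;\beta)\,\tau^\beta\,\vt_{v_1+v_2+w(\beta)}.
\end{equation}
\end{mydef}

Note that $c(v_1,v_2;0)=1$, and that setting $\tau_E=0$ amounts to removing $E$ from $S$.

\begin{prop}\label{prop:assoc}
The product \eqref{eq:product} is commutative and associative, with unit $\vt_0$.
\end{prop}
\begin{proof}
Commutativity is clear. We have $\cM(0,v;J)=\CC\times\cM(v;J)$. The divisor of $a_1-a_2$ on it is irreducible, and equals $Z$ only if $J=\varnothing$. So $\vt_0$ is a unit.

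For associativity we use a factorization property. Split the points $a_i,b_j$ into two groups, with $J=J'\sqcup J''$, and restrict to the open set where no point of one group equals a point of the other. Let $g'$ be $g$ times the factors of \eqref{eq:z} from the second group, reduced modulo $Q_{J'}$. Define $g''$ symmetrically. By the Chinese remainder theorem, $g\mapsto(g',g'')$ identifies this open set with an open set in the product of the spaces $\cA$ of the two groups. It respects \eqref{eq:incidence}, so on this open set $\cM$ is the product of the two spaces $\cM$.

Consider a component of the divisor of $a_1-a_2$ on $\cM(v_1,v_2,v_3;J)$. Take as the first group the points which equal $a_1$ on this component. By factorization, the component comes from a divisor in the first factor that is contained in its locus $Z$. If $a_3$ were in the first group, this locus would have dimension two less than the first factor, which is impossible. So the component is locally $Z\times\cM(v_3;J'')$, and it has multiplicity $\mu(v_1,v_2;J')$. In particular, $a_2-a_3$ does not vanish identically on it.

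Put $v_{J'}=v_1+v_2+\sum_{j\in J'}w_j$. Reduction of $g$ modulo $Q_{J''}$ defines a smooth surjection with irreducible fibers
\[\{a_1=a_2=b_j\text{ for }j\in J'\}\subset\cA(3;J)\longrightarrow\cA(2;J'').\]
By factorization again, our component is the preimage of $\cM(v_{J'},v_3;J'')$. The preimage of $Z$ is $Z$. Therefore, if we cut $\cM(v_1,v_2,v_3;J)$ by $a_1-a_2$ and then by $a_2-a_3$, the coefficient of $Z$ is
\[\sum_{J=J'\sqcup J''}\mu(v_1,v_2;J')\,\mu(v_{J'},v_3;J'').\]
Divided by $\prod\beta_E!$, this is the coefficient of $\tau^\beta\vt_{v_1+v_2+v_3+w(\beta)}$ in $(\vt_{v_1}\vt_{v_2})\vt_{v_3}$. Cutting in the other order gives the coefficient in $\vt_{v_1}(\vt_{v_2}\vt_{v_3})$. Two effective Cartier divisors that meet properly give the same cycle in either order \cite[Theorem 2.4]{Fulton}.
\end{proof}

\subsection{Formal discs}
We now describe the structure constants without reference to $T$.

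A \emph{generic loop} of type $v\in M$ is a point $t^v\gamma(t)\in T(\kk((t)))$, where $\kk\supset\CC$ is an algebraically closed field, $\gamma\in T(\kk[[t]])$, and the coefficients of the $d$ coordinates of $\gamma$ form a transcendence basis of $\kk$ over $\CC$. It defines an embedding $\lambda:K\to\kk((t))$ with $\ord_t\lambda(h)=v(h)$.

This notion is independent of the chart. In another chart write $\lambda$ as $t^v\gamma'(t)$. Let $\kk_l$ and $\kk'_l$ be the fields generated by the coefficients of $\gamma$ and of $\gamma'$ modulo $t^l$. Since $v$ is monomial on $T$, the unit $t^{-v(h)}\lambda(h)$ has its first $l$ coefficients in $\kk_l$ for every nonzero Laurent polynomial $h$, and hence for every $h\in K^*$. So $\kk'_l\subset\kk_l$. Since $v$ is also monomial in the other chart, $\kk_l\subset\kk_l'$. Thus the coefficients of $\gamma'$ are again a transcendence basis.

Let $\fm$ be the set of Puiseux series in $\ep$ over $\kk$ of positive order, including $0$. Let $\cF$ be the union of the fraction fields of the rings $\kk[[t,\ep^{1/e}]]$. By Weierstrass preparation, an element of $\cF$ of $\ep$-adic order zero is uniquely a unit of one of these rings times a finite product $\prod_{x\in\fm}(t-x)^{m_x}$. The $t$-adic order of its reduction in $\kk((t))$ is $\sum m_x$.

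\begin{mydef}
Fix a generic loop $\lambda$ of type $v$. A \emph{disc} of type $v$ is an embedding $\phi:K\to\cF$ over $\CC$ that reduces to $\lambda$ at $\ep=0$. For $x\in\fm$, put $\phi_x(h)=\ord_{t=x}\phi(h)$. The disc is \emph{admissible} for $(v_1,v_2)$ if $\phi_0=v_1$, $\phi_\ep=v_2$, and every other $\phi_x$ is trivial or belongs to $\cE$. In that case let $\beta_E(\phi)$ be the number of $x$ with $\phi_x=E$.
\end{mydef}

Counting zeros and poles of $\phi(h)$ shows that each $\beta_E(\phi)$ is finite, and that
\begin{equation}\label{eq:balance}
v(h)=v_1(h)+v_2(h)+\sum_{E\in\cE}\beta_E(\phi)E(h)\qquad(h\in K^*).
\end{equation}
Let $\Gamma$ be the union over $e$ of the groups of continuous $\CC$-automorphisms of $\kk[[\ep^{1/e}]]$ which fix $\ep^{1/e}$ and induce the identity on the residue field. It acts on $\cF$, fixing $t$. It therefore acts on admissible discs, preserving the numbers $\beta_E(\phi)$. None of these definitions uses a chart.

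\begin{prop}\label{prop:discs}
Let $v=v_1+v_2+w(\beta)$. Then $c(v_1,v_2;\beta)$ is the number of $\Gamma$-orbits of discs of type $v$ which are admissible for $(v_1,v_2)$ and have $\beta_E(\phi)=\beta_E$ for all $E\in S$. For other $v$ there are no such discs.
\end{prop}
\begin{proof}
The last statement is \eqref{eq:balance} for characters. Take $J$ corresponding to $\beta$. Call $b\in\fm^J$ a \emph{solution} if the points $0,\ep,b_j$ are distinct and \eqref{eq:incidence} holds with $a=(0,\ep)$ and $g=\gamma$.

\emph{Step 1: each orbit comes from a solution.} In the chart $T$, a disc is a point $g(t)\prod_x(t-x)^{w_x}$, where $g\in T(\kk[[t,\ep^{1/e}]])$ lifts $\gamma$ and $\sum w_x=v$. Here $w_x$ is the restriction of $\phi_x$ to characters. By Hensel's lemma, any lift of a transcendence basis of $\kk$ extends to a unique coefficient field of $\kk[[\ep^{1/e}]]$ containing $\CC$. So $\Gamma$ acts simply transitively on the lifts of $\gamma$, and each orbit contains exactly one disc with $g=\gamma$. If this disc is admissible with the given numbers $\beta_E$, it has the form \eqref{eq:z} for a solution $b$. The solution is unique up to the $\prod\beta_E!$ permutations of $J$ that preserve labels.

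\emph{Step 2: each solution gives an admissible disc.} Let $x_1,\dots,x_s\in\fm$ be distinct. We claim that the $x_i$, together with the $1$-jets of $\gamma$ at the $x_i$, generate a field of transcendence degree at least $2ds$ over $\CC(\ep)$. Let $\partial$ run through the partial derivatives with respect to the $2ds$ coefficients of $\gamma$ modulo $t^{2s}$. Extend them to $\kk$, and then coefficientwise to Puiseux series. With dots denoting $d/dt$, we have
\[\partial(\gamma(x_i))-\dot\gamma(x_i)\,\partial x_i=(\partial\gamma)(x_i),\qquad\partial(\dot\gamma(x_i))-\ddot\gamma(x_i)\,\partial x_i=(\partial\dot\gamma)(x_i).\]
The right-hand sides form $d$ copies of a confluent Vandermonde matrix, which is invertible. This proves the claim. Equivalently, the tuple of points and $1$-jets lies on no subvariety of codimension greater than $s$ defined over $\CC(\ep)$.

Let $b$ be a solution and $\phi$ the disc \eqref{eq:z}. Apply the claim to the points $0,\ep,b_j$. We may replace the jet of $\gamma$ at each of these points $x$ by the jet of $u_x(t)=z(t)(t-x)^{-w_x}$, since this is an automorphism of the space of points and jets. The conditions $x_1=0$, $x_2=\ep$ and \eqref{eq:incidence} already define an irreducible subvariety of codimension $s=2+|J|$. So our tuple is a generic point of it.

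In particular, $u_0(0)$ and $u_\ep(\ep)$ are generic points of $T$, which gives $\phi_0=v_1$ and $\phi_\ep=v_2$. The jet of $u_{b_j}$ is generic among jets based on $\{F_j=0\}$. Hence $F_j(z(t))$ has a simple zero at $b_j$, and $z(t)F_j(z(t))^{-w_j}$ passes there through a generic point of $\{F_j=0\}$. This says that $\phi_{b_j}=E_j$.

Now add any other $x\in\fm$ to the list. The claim shows that the $1$-jet of $z$ at $x$ lies on no subvariety of codimension two defined over $\CC$. So either $z(x)$ is a generic point of $T$, or it is a generic point of a prime divisor of $T$, met transversally. Thus $\phi$ is admissible.

\emph{Step 3: there are $\mu(v_1,v_2;J)$ solutions.} By translation invariance, we may restrict $\cA$, $\cM$ and $Z$ to $a_1=0$, and write $a_2=\ep$. Taking $g=\gamma\bmod Q_J$ defines a local homomorphism $\cO_{\cA,Z}\to\kk[[\ep,b]]$. It is flat, as $\ep$ and the $b_j$ form a regular system of parameters on both sides. If $Z\not\subset\cM$, there are no solutions. Otherwise let
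\[B=\cO_{\cM,Z}\otimes_{\cO_{\cA,Z}}\kk[[\ep,b]].\]
By flatness, $B/\ep B$ has length $\mu=\mu(v_1,v_2;J)$, and the differences of the points $0,\ep,b_j$ are non-zero-divisors in $B$. So $B$ is free of rank $\mu$ over $\kk[[\ep]]$, and these differences are invertible in $B[\ep^{-1}]$. The geometric points of $B[\ep^{-1}]$ over $\kk((\ep))$ are therefore exactly the solutions.

It remains to see that they are reduced. The Jacobian of \eqref{eq:incidence} with respect to the coefficients of $\gamma$ has rank $|J|$, because the values $\gamma(b_j)$ vary independently and $u_{b_j}(b_j)$ is a smooth point of $\{F_j=0\}$. Applying the derivations $\partial$ to \eqref{eq:incidence} shows that this Jacobian factors through the Jacobian with respect to $b$. So the latter is invertible.
\end{proof}

Together with \eqref{eq:balance}, the proposition shows that whenever $\vt_v$ occurs in $\vt_{v_1}\vt_{v_2}$,
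\begin{equation}\label{eq:convex}
v(h)\geq v_1(h)+v_2(h)\qquad\text{for all $h$ regular on $\cE$.}
\end{equation}

\begin{eg}\label{eg:one}
Let $S=\{E_{w,F}\}$. By Step 2 with $J=\varnothing$, the function $F(\gamma(t)t^{v_1}(t-\ep)^{v_2})$ has only simple zeros in $\fm\setminus\{0,\ep\}$. By \eqref{eq:balance} their number is $\ell=(v_1+v_2)(F)-v_1(F)-v_2(F)$. A solution is a tuple of distinct zeros, so
\[\vt_{v_1}\vt_{v_2}=\sum_\beta\binom{\ell}{\beta}\tau^\beta\vt_{v_1+v_2+\beta w}.\]
\end{eg}

\subsection{Changing the chart}
Let $f$ be regular on $\cE$, with $v(f)<0$ for all nonzero $v\in M$. In any chart of $\cE$, this says that $f$ is a Laurent polynomial whose Newton polytope has the origin in its interior. The polar polytope is $\Delta=\{v:v(f)\geq-1\}$. Write $\tau_S=(\tau_E)_{E\in S}$. By Proposition \ref{prop:assoc} and \eqref{eq:convex},
\[R_T=\bigoplus_{m\geq0}\ \bigoplus_{v\in m\Delta\cap M}\CC[[\tau_S]]\,\vt_v\]
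is a graded $\CC[[\tau_S]]$-algebra, free of finite rank in each degree $m$. At $\tau=0$ it is the toric ring of $\Delta$. It is finitely generated, by Nakayama's lemma in each degree. Hence $\Proj R_T$ is flat and projective over $\CC[[\tau_S]]$, with special fiber $X_f$.

\begin{thm}\label{thm:change}
Let $\cE=\Div T\sqcup S=\Div T'\sqcup S'$. There is a field $L$, with $\CC$-algebra embeddings of $\CC[[\tau_S]]$ and $\CC[[\tau_{S'}]]$, such that $R_T\otimes L\cong R_{T'}\otimes L$ as graded algebras.
\end{thm}
\begin{proof}
Take variables $\sigma_E$ for $E\in S\cup S'$, and define
\[C^v_{v_1,v_2}=\sum_\phi\prod_{E\in S\cup S'}\sigma_E^{\beta_E(\phi)}.\]
The sum is over $\Gamma$-orbits of discs of type $v$ admissible for $(v_1,v_2)$. By Proposition \ref{prop:discs}, this series lies in $\CC[\sigma_{S'\setminus S}][[\sigma_S]]$. Let $\cO\subset\CC[[\sigma_{S\cup S'}]]$ be the $\CC$-algebra generated by these series. It is a domain. Let $R$ be the graded $\cO$-module with the same basis as $R_T$, with the product given by the $C^v_{v_1,v_2}$. Both $\cO$ and $R$ are symmetric in $T$ and $T'$.

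Each $E'\in S'\setminus S$ is a divisor of $T$; let $G_{E'}\in\CC[N]$ be its equation. For a valuation $v$, put $\chi(v)=\prod_{E'\in S'\setminus S}\sigma_{E'}^{v(G_{E'})}$. Applying \eqref{eq:balance} to the $G_{E'}$ gives
\[\prod_{E\in S\cup S'}\sigma_E^{\beta_E(\phi)}=\frac{\chi(v)}{\chi(v_1)\chi(v_2)}\prod_{E\in S}\Big(\frac{\sigma_E}{\chi(E)}\Big)^{\beta_E(\phi)}.\]
The domain $\cO_1=\CC[\sigma_{S'\setminus S}^{\pm1}][[\sigma_S]]$ contains $\cO$. It also contains $\CC[[\tau_S]]$, via $\tau_E\mapsto\sigma_E/\chi(E)$. By the displayed identity and Proposition \ref{prop:discs}, the map $\vt_v\mapsto\chi(v)\vt_v$ is an isomorphism $R_T\otimes\cO_1\to R\otimes\cO_1$.

In the same way, $R_{T'}\otimes\cO_2\cong R\otimes\cO_2$ for a domain $\cO_2$ containing $\cO$ and $\CC[[\tau_{S'}]]$. Take for $L$ a compositum of the fraction fields of $\cO_1$ and $\cO_2$ over that of $\cO$.
\end{proof}

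Theorem \ref{thm:general} is the case $\cE=\Div T\cup\Div T'$.

\section{Comparison with the flag variety}\label{sec:comparison}
In this section we find an atlas for $W_T$ whose algebra is the anticanonical ring of $X$.

\subsection{The ladder diagram}
Put $n_l=n-r_l$ and $I_l=\{n_{l-1}+1,\dots,n_l\}$. In matrix coordinates, the \emph{boxes} of the ladder diagram form the set
\[\Lambda=\{(i,j): j\in I_l\text{ and }n_l<i\leq n\text{ for some }l\}.\]
The vertices are the boxes and the points $o_l=(n_l,n_{l-1}+1)$ for $1\leq l\leq\rho+1$. Arrows join neighboring vertices, pointing down or to the right.

Let $N=\ZZ^\Lambda$, with basis $\epsilon_u$ and dual basis $\delta_u\in M$, and set $\epsilon_{o_l}=0$. An arrow $\alpha:u\to u'$ has exponent $\nu_\alpha=\epsilon_{u'}-\epsilon_u$. It has coefficient $c_\alpha=q_l$ if it goes from column $n_l$ to column $n_l+1$, and $c_\alpha=1$ otherwise. We identify $N$ with the characters of the rectangles chart $T_0$ by assigning $p^l_{i\times j}/p^l_{(i-1)\times(j-1)}$ to the box $(n_l+i,n_{l-1}+j)$. Kalashnikov's theorem \cite[Theorem 1.1 and \S5]{Kal} then reads
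\[W_P|_{T_0}=W_T=\sum_\alpha c_\alpha z^{\nu_\alpha}.\]

Order $\Lambda$ by columns from left to right, and from top to bottom in each column. The \emph{diagonal} of $u=(i,j)$ is $c(u)=i-j$. Let $u^+$ be the next box on the same diagonal. Call $u$ \emph{mutable} if $u^+$ exists, and \emph{frozen} otherwise. For $u\in\Lambda$ and mutable $k$, set
\[e_u=-\epsilon_u-\epsilon_{u^+}+\sum_{\substack{u<u'<u^+\\|c(u')-c(u)|=1}}\epsilon_{u'},\qquad w_k=\delta_k-\delta_{k^+},\qquad b_{uk}=\langle e_u,w_k\rangle.\]
For frozen $u$, omit $\epsilon_{u^+}$ and the condition $u'<u^+$. By triangularity the $e_u$ are a basis of $N$. Let $v_u\in M$ be the dual basis, and put $\xi_u=z^{e_u}$. Up to a global sign, $(b_{uk})$ is the extended exchange matrix attached in \cite{BFZ} to the word $(c(u))_{u\in\Lambda}$. This is a reduced word for the longest minimal coset representative $\omega$ for $X=SL_n/P$.

Let $T_k$ be the mutation of $T_0$ along $(w_k,1+\xi_k)$, and let $E_k=E_{w_k,1+\xi_k}$. Our atlas is
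\[\cE_0=\Div T_0\sqcup\{E_k:k\text{ mutable}\}.\]
Let $\mathcal{N}\subset N$ consist of the $n-1$ vectors $e_u$ with $u$ frozen and the $\rho$ vectors $\epsilon_{(n_l+1,\,n_{l-1}+1)}$. Call a function \emph{pointed at $\nu$} if it is regular on $\cE_0$ and equals $z^\nu$ times a polynomial, with constant term $1$, in the $\xi_k$ with $k$ mutable.

\begin{lem}\label{lem:chains}
We have $W_T=\sum_{\nu\in\mathcal{N}}c_\nu W_\nu$, where $c_\nu\neq0$, and $W_\nu$ is pointed at $\nu$ and is a sum of monomials occurring in $W_T$.
\end{lem}
\begin{proof}
Let $k=(i,j)$ be mutable. We give a bijection $\alpha\mapsto\alpha^+$ from arrows leaving $k$ to arrows entering $k^+$, with $\nu_\alpha=\nu_{\alpha^+}+e_k$ and $c_\alpha=c_{\alpha^+}$.

If $k^+=(i+1,j+1)$, then $(i+1,j)$ is a box, and $(i,j+1)$ is a box or some $o_l$. Pair opposite sides of this square. Otherwise $(i+1,j+1)\in I_l\times I_l$ for some $l\leq\rho$. This forces $k=(n_{l-1}+c,n_{l-1})$ and $k^+=(n_l+1,n_l+1-c)$ with $0<c<d_l$. The only arrow leaving $k$ goes to $k+(1,0)$, and the only arrow entering $k^+$ comes from $k^+-(0,1)$. Both have coefficient $1$, and these two boxes are the ones in the sum defining $e_k$. Pair these arrows.

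The map $\alpha\mapsto\alpha^+$ partitions the arrows into chains. Each chain ends with an arrow leaving a frozen box or some $o_l$ with $l\leq\rho$. The frozen boxes lie in the last row or column, and each of these vertices has exactly one outgoing arrow. The exponents of these arrows are the elements of $\mathcal{N}$. Let $W_\nu$ be the sum of $z^{\nu_\alpha}$ over the chain ending in $\nu$.

The arrows with $\langle\nu_\alpha,w_k\rangle<0$ are those leaving $k$ or entering $k^+$, and they have weight $-1$. Within a chain they occur in pairs, with sum $z^{\nu_{\alpha^+}}(1+\xi_k)$. So $W_\nu$ is regular along $E_k$.
\end{proof}

\subsection{Two cluster structures}
We recall one result about the flag variety and one about its mirror.

Let $y_c(t)\in SL_n$ be the unipotent matrix whose only off-diagonal entry is $t$, in position $(c+1,c)$. Let $U\subset X$ be the open image of the set of lower unitriangular matrices in the Bruhat cell $B_+\omega B_+$. The map $(t_u)\mapsto\prod_{u\in\Lambda}y_{c(u)}(t_u)\cdot P$ embeds a torus in $U$. We identify its coordinate ring with $\CC[M]$ by $t_u=x^{\delta_u}$. The Chamber Ansatz \cite[Theorems 1.2 and 1.4]{BZ} and \cite[Corollary 1.9 and Theorem 2.10]{BFZ} give the following; see also \cite[Appendix B]{FO}.
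\begin{itemize}
\item[(A)] \emph{Put $x_u=x^{v_u}$, and for mutable $k$ define $x_k'$ by}
\[x_kx_k'=\prod_ux_u^{[b_{uk}]_+}+\prod_ux_u^{[-b_{uk}]_+}.\]
\emph{Then $\cO(U)$ is the intersection of the Laurent ring in the $x_u$ with the Laurent rings obtained by replacing one $x_k$ by $x'_k$.}
\end{itemize}

On the mirror side, let $\pi_u$ be the sum of the $\epsilon_{u'}$ with $u'\leq u$ on the diagonal of $u$. Then $\langle\pi_u,w_k\rangle$ is $1$ for $u=k$ and $0$ otherwise. So the $z^{\pi_u}$ form a seed of full rank with exchange ratios $\xi_k$, whose adjacent cluster tori are the $T_k$. A basis of characters of $T_k$ is
\begin{equation}\label{eq:xi}
\xi'_k=\xi_k^{-1},\qquad\xi'_u=\xi_u\,\xi_k^{[b_{uk}]_+}(1+\xi_k)^{-b_{uk}}\quad(u\neq k).
\end{equation}
We define pointed functions on $T_k$ using the $\xi_u'$. The mutable part of this seed is the quiver of a reduced word, which has a maximal green sequence \cite{SW}. The theta functions of \cite[Theorem 0.3 and Proposition 0.14]{GHKK} therefore give the following; see also \cite[Appendix A]{Qin}.
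\begin{itemize}
\item[(B)] \emph{On $T_0$, and on each $T_k$, there is a function pointed at any given character. If $\langle\nu,w_k\rangle=0$, a single function is pointed at $z^\nu$ on both $T_0$ and $T_k$.}
\end{itemize}

The reduced divisor $D=X\setminus U$ is anticanonical \cite[Lemma 5.4]{KLS}. Its components are the $\rho$ Schubert divisors and the images of the $n-1$ Richardson varieties of the pairs $s_c\leq\omega$.

\begin{lem}\label{lem:boundary}
The valuations of the components of $D$ are the monomial valuations $x^v\mapsto\langle\nu,v\rangle$ of $\CC[M]$, for $\nu\in\mathcal{N}$.
\end{lem}
\begin{proof}
It suffices to show that the parametrization extends over the toric divisor of each $\nu$ and maps it dominantly to the corresponding component.

Let $u=(n_l+1,n_{l-1}+1)$. The parametrization extends over $t_u=0$, which deletes the first letter of the $l^{th}$ rectangle of $\Lambda$. The resulting words are reduced words for the $\rho$ Schubert divisors.

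Let $u$ be frozen, with $c=c(u)$. In $SL_2$ we have
\[\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}.\]
Apply this to $y_c(t_u)$. No later box lies on diagonal $c$, so the last two factors can be moved to the right and absorbed into $P$. This replaces $t_{u'}$ by $t_{u'}t_u$ for the later boxes $u'$ on diagonals $c\pm1$. The new parameters, together with $t_u^{-1}$, are a basis of monomials. The vector $e_u$ gives weight $1$ to $t_u^{-1}$ and weight $0$ to the others. At $t_u^{-1}=0$ we obtain the parametrization of the dense Deodhar stratum of the Richardson variety of $s_c\leq\omega$ \cite[Proposition 5.2]{MR04}.
\end{proof}

\subsection{The algebra of $W_T$}
The $w_k$ are linearly independent. By \eqref{eq:convex} for $h=W_T$, the sum \eqref{eq:product} for $\cE_0$ is therefore finite. Let $A=\bigoplus_v\CC\vt_v$ be the algebra obtained by setting all $\tau_E=1$.

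The vectors $w_E$ for the chart $T_k$ are $-w_k$ and vectors congruent to the other $w_{k'}$ modulo $w_k$. So they are also independent. By Proposition \ref{prop:discs}, the chart $T_k$ gives the same algebra $A$.

\begin{lem}\label{lem:laurent}
Let $C=\{v\in M:v(\xi_k)\geq0\text{ for all mutable }k\}$. There is an injective homomorphism $A\to\CC[M]$ with $\vt_v\mapsto x^v$ for $v\in C$. If $h$ is pointed at $\nu$ and $v\in M$, every monomial $x^{v'}$ in the image of $\vt_v$ satisfies $\langle\nu,v'\rangle\geq v(h)$. The same holds in each chart $T_k$.
\end{lem}
\begin{proof}
Let $v_0\in C$, and let $\vt_{v_0+v'}$ occur in $\vt_{v_0}\vt_v$. If $h$ is pointed at $\nu$, then $v_0(h)=\langle\nu,v_0\rangle$ and $(v_0+v')(h)\leq\langle\nu,v_0+v'\rangle$. So \eqref{eq:convex} gives
\begin{equation}\label{eq:bound}
\langle\nu,v'\rangle\geq v(h).
\end{equation}
By (B), this applies to every $\nu$. If $v\in C$, it forces $v'=v$, so $\vt_{v_0}\vt_v=\vt_{v_0+v}$. For general $v$, it confines $v'$ to a finite set independent of $v_0$. Taking $v_0$ deep in $C$, we see that $\vt_{v_0}\vt_v$ is a combination of $\vt_{v_0+v'}$ with $v_0+v'\in C$.

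The ring $A$ is a domain: for a total order on the group $M$ with all $w_E$ positive, the lowest term of $\vt_{v_1}\vt_{v_2}$ is $\vt_{v_1+v_2}$. Hence $A$ embeds in its localization at the $\vt_{v_0}$ with $v_0\in C$, and this localization is $\CC[M]$. The inequality is \eqref{eq:bound}. The same argument applies in $T_k$.
\end{proof}

\begin{prop}\label{prop:base}
For $m\geq0$, the $\vt_v$ with $v(W_T)\geq-m$ map to a basis of $H^0(X,\cO(mD))$.
\end{prop}
\begin{proof}
We have $\vt_{v_u}=x_u$. By \eqref{eq:xi}, the valuations dual to the basis $\xi_u'$ of characters of $T_k$ are the $v_u$ with $u\neq k$ and
\[v'_k=-v_k+\sum_u[-b_{uk}]_+v_u.\]
Let $\vt_v$ occur in $\vt_{v_k}\vt_{v_k'}$. For $\nu\in w_k^\perp$, take $h$ pointed at $\nu$ on both $T_0$ and $T_k$. By \eqref{eq:convex},
\[\langle\nu,v\rangle\geq v(h)\geq\langle\nu,v_k+v'_k\rangle.\]
So $v-v_k-v_k'$ is a multiple of $w_k$, and only the divisor $E_k$ contributes to the product. Example \ref{eg:one}, with $\ell=1$, gives
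\[\vt_{v_k}\vt_{v'_k}=\vt_{v_k+v_k'}+\vt_{v_k+v'_k+w_k}=\prod_ux_u^{[-b_{uk}]_+}+\prod_ux_u^{[b_{uk}]_+}.\]
Thus $\vt_{v_k'}=x'_k$. By Lemma \ref{lem:laurent}, $A$ lies in each of the Laurent rings in (A). So $A\subset\cO(U)$.

Suppose that $v(W_T)\geq-m$. Then $v(W_\nu)\geq-m$ for all $\nu\in\mathcal{N}$. By Lemmas \ref{lem:chains}, \ref{lem:boundary} and \ref{lem:laurent}, the function $\vt_v$ has a pole of order at most $m$ along each component of $D$.

It remains to count these $v$. Regard $v$ as a function on the vertices that vanishes at the $o_l$, and add $m(i+j)$ to its value at each vertex $(i,j)$. This gives a bijection with the integer functions that weakly increase along arrows and take the value $m(n_l+n_{l-1}+1)$ at $o_l$. These are the Gelfand--Cetlin patterns for the weight $m\sum_l(r_{l-1}-r_{l+1})\varpi_{r_l}$ of $-mK_X$. By the Borel--Weil theorem their number is $h^0(X,-mK_X)$.
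\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be the chart given by $\psi$, and put
\[\cE=\cE_0\cup\Div T=\Div T_0\sqcup S_0=\Div T\sqcup S.\]
The function $W_P$ is regular on $\cE$. It has negative order for every nonzero monomial valuation, since this holds on $T_0$. So the origin is interior to the Newton polytope of $f$, and the algebras $R_{T_0}$ and $R_T$ of $\cE$ are defined.

Choose $m$ such that their $m^{th}$ Veronese subalgebras are generated in degree one. We obtain morphisms from $\Spec\CC[[\tau_{S_0}]]$ and $\Spec\CC[[\tau_S]]$ to the Hilbert scheme of a projective space. Let $O$ be the orbit, under the projective linear group, of $X$ embedded by $|-mK_X|$. It is open in the Hilbert scheme, because $H^1(X,T_X)=H^1(X,\cO_X)=0$.

Set $\tau_E=0$ for $E\notin\cE_0$, and invert the remaining parameters. Replacing $\vt_v$ by $\prod_k\tau_{E_k}^{\langle\pi_k,v\rangle}\vt_v$ turns the structure constants of $R_{T_0}$ into those of $A$. By Proposition \ref{prop:base}, some point of $\Spec\CC[[\tau_{S_0}]]$ therefore maps to $O$. As $O$ is open, so does the generic point. By Theorem \ref{thm:change}, the generic point of $\Spec\CC[[\tau_S]]$ also maps to $O$. Its closed point maps to $[X_f]$. Hence $[X_f]$ lies in the closure of $O$.

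Choose a smooth curve mapping to the Hilbert scheme, with one point sent to $[X_f]$ and all others to $O$. Let $\mathcal{X}$ be the induced family and $H$ its hyperplane class. The fibers are normal and irreducible, so $\mathcal{X}$ is normal. The class $mK_{\mathcal{X}}+H$ is trivial on the generic fiber. It is therefore a combination of fibers, and so it is Cartier. Thus $\mathcal{X}$ is $\mathbb{Q}$-Gorenstein, and $H\sim-mK_{X_f}$ on $X_f$.

Finally, suppose that the vertex of the Newton polytope corresponding to the toric divisor $D_i$ is $k_i$ times a primitive vector. Then $H|_{X_f}\sim m\sum_iD_i/k_i$. So the effective divisor $\sum_i(1-1/k_i)D_i$ is numerically trivial, and all $k_i=1$.
\end{proof}

\begin{rem}
The same proof applies when $X$ is a smooth toric Fano variety and $W_P$ is replaced by its Hori--Vafa mirror. In that case the closed point of $\Spec\CC[[\tau_{S_0}]]$ already maps to the open orbit.
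\end{rem}

\section{Examples}\label{sec:examples}
We give some charts covered by Theorem \ref{thm:main} that are not cluster charts.

\begin{eg}[$\Fl(3;2,1)$]\label{eg:fl3}
Here $Y$ has a single cluster chart, and
\[W_T=a+\frac ba+\frac{q_1}{a}+\frac{q_1c}{b}+c+\frac{q_2}{c}.\]
In the chart with coordinates $y=b/q_1$, $u=c(1+y)/(ay)$ and $x=a(1+u)$, this becomes
\[f=x+\frac{(1+u)(1+y)}{x}\Big(q_1+\frac{q_2}{uy}\Big).\]
The variety $X_f$ is the projective cone over the del Pezzo surface of degree six. Its deformation space has two components \cite{Altmann}, which smooth it to $\Fl(3;2,1)$ and to $(\PP^1)^3$. The polynomial
\[x+\frac{(1+u+uy)(1+u^{-1}+(uy)^{-1})}{x}\]
has the same Newton polytope, and is a mutation of the mirror of $(\PP^1)^3$. So the coefficients of $f$, and not only its polytope, determine which component the family of \S\ref{sec:construction} enters.
\end{eg}

\begin{eg}[$\Gr(4,2)$]
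Both cluster charts give the Gelfand--Cetlin toric variety, which is Gorenstein. Write
\[W_T=a+\frac{b+c}{a}+\frac{e(b+c)}{bc}+\frac qe,\]
and call the first three summands $x_1,x_2,x_3$. In the chart with coordinates $y=c/b$, $u=x_2/x_1$, $v=x_3/x_1$ and $x=x_1+x_2+x_3$, we get
\[f=x+q\,\frac{(1+y)^2(1+u+v)^3}{x^3\,y\,u\,v}.\]
Its Newton polytope has a facet at lattice distance three from the origin. So this degeneration is not Gorenstein.
\end{eg}

\begin{eg}
There is a similar chart for every flag variety. Give $p^l_\lambda$ degree $|\lambda|$, and put $k_l=r_{l-1}-r_{l+1}$. Then $W_P=W_0+\sum_lq_lW_l$, where $W_0$ has degree $1$ and $W_l$ has degree $1-k_l<0$. On the rectangles chart write $W_0=p^1_\square F$ and $W_l=(p^1_\square)^{1-k_l}G_l$. Keeping the characters of degree zero and replacing $p^1_\square$ by $x=W_0$ gives
\[f=x+\sum_{l=1}^\rho q_l\,G_l\Big(\frac Fx\Big)^{k_l-1}.\]
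The Newton polytope of the mutation factor $F$ has dimension $d-1$, whereas a cluster mutation has a binomial factor. By Theorem \ref{thm:main}, $X$ degenerates to $X_f$, and to the toric variety of every further mutation of $f$.
\end{eg}

\end{document}
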